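# Partial synchronization of integrate-and-fire neurons with excitatory pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the noise-free mean-field model of identical leaky integrate-and-fire neurons has the partially synchronized states observed by van Vreeswijk, in which the population rate is periodic while single neurons fire quasiperiodically. These states form a smooth branch, with no gaps at resonances and no mode locking. We also prove that the asynchronous state is nonlinearly stable below the Abbott–van Vreeswijk threshold and that, for weak coupling, its stability passes to the new states. For nearly maximal coupling the bifurcation is subcritical.

**Keywords:** pulse-coupled oscillators; partial synchronization; Hopf bifurcation; neutral equation; loss of derivatives

## 1. Introduction

Oscillators that interact by emitting a pulse whenever they reach a threshold have been a basic model of synchronization since the works of Peskin [14] and of Mirollo and Strogatz [11]. Continuum descriptions of large populations were introduced by Kuramoto [9] and by Abbott and van Vreeswijk [1]. For identical leaky integrate-and-fire neurons coupled through pulses of shape $\alpha^2te^{-\alpha t}$, the model of [1] is

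$$\partial_t\rho+\partial_x\big((I(t)-x)\rho\big)=0,\quad 0<x<1,\qquad I=a+gE,\tag{1}$$

$$I(t)\rho(t,0)=(I(t)-1)\rho(t,1)=:J(t),\tag{2}$$

$$\dot E=\alpha(M-E),\qquad \dot M=\alpha(J-M).\tag{3}$$

Here $\rho(t,\cdot)$ is the probability density of the voltage. A neuron fires at $x=1$ and is reset to $x=0$, and $J$ is the firing rate. The parameters are the drive $a>1$, the coupling strength $g\in(0,1)$ and the synaptic rate $\alpha>0$.

The linear analysis in [1] indicates that the stationary, or asynchronous, state loses stability at a critical value of $\alpha$. In 1996, van Vreeswijk [18] found an unexpected regime beyond this value. The rate $J$ becomes periodic, but the neurons do not follow its rhythm and each of them fires quasiperiodically. He called this *partial synchronization*. Mohanty and Politi [12] rewrote the model as a delay system and observed that no locking appears even when the ratio of the two frequencies is rational. The same kind of motion was later found in other ensembles [3, 16]. Politi and Rosenblum [15] computed its onset perturbatively in a weak-coupling approximation, and the spectrum of the asynchronous state in finite networks was studied in [13].

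The rigorous nonlinear theory concerns other situations. For instantaneous pulses and monotone phase responses, Mauroy and Sepulchre [10] and Carrillo, Dou, Roux and Zhou [2] proved convergence to the asynchronous state or blow-up. Cormier, Tanré and Veltz [4] established a Hopf bifurcation for neurons that fire at random. To our knowledge, neither the existence of partial synchronization nor the nonlinear stability of the asynchronous state has been proved for (1)–(3).

There are three obstacles. (a) The firing moments depend on the solution. A periodic field $E$ defines a circle map of firing moments, which must have a smooth invariant density; a typical circle map with rational or Liouville rotation number has none. (b) Infinitely many characteristic roots approach the imaginary axis. So there is no spectral gap, and the Hopf theorems for neutral equations [5] and dissipative hyperbolic systems [8] do not apply (see [7] for a scalar equation of this critical type). (c) The inverse of the linearized operator loses two derivatives.

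We overcome these obstacles in Section 3. For all $a>1$ and $0<g<1$, Theorem 6 shows that the linear threshold is also the nonlinear one, and Theorem 7 gives a smooth branch of partially synchronized states with no arithmetic condition on the frequencies. Theorem 8 shows that the bifurcation is supercritical for small $g$ and subcritical for $g$ close to $1$. The main result, Theorem 9, describes all small regular solutions in the supercritical case and proves that the partially synchronized state is asymptotically stable. The results concern the continuum model near the asynchronous state. We do not treat large amplitudes or finite networks.

As in [2], we measure time by the number of emitted spikes. The firing moments then become an unknown function and the delay becomes constant. The loss of derivatives is removed by passing to a Schwarzian derivative, a device that Herman [6] used for circle diffeomorphisms with Diophantine rotation numbers. Here the weak damping produced by the pulses takes the place of the Diophantine condition. Stability follows from an estimate that is square integrable in time and requires no centre manifold.

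## 2. Definitions and auxiliary results

### 2.1. The spike count as an independent variable

Put $h(I)=\log\frac{I}{I-1}$. The function $Eh(a+gE)=\int_0^1E(a-x+gE)^{-1}dx$ increases from $0$ to $1/g$ on $(0,\infty)$, so it equals $1$ at exactly one point $E_*$. With $I_*=a+gE_*$, the asynchronous state is
$$X_*=\big(E_*/(I_*-x),\,E_*,\,E_*\big).$$
It does not depend on $\alpha$. We use the constants

$$c=\frac1{E_*}=h(I_*),\quad k_0=\frac{gE_*}{I_*},\quad k_1=\frac{gE_*}{I_*-1},\quad \sigma=\frac{k_0+k_1}2=\frac{g\sinh c}c,\quad d=\frac{k_1-k_0}2=\frac{g(\cosh c-1)}c.\tag{4}$$

Note that $0<k_0<k_1<1$ and $2d=k_1(1-e^{-c})<c$. For a state $X=(\rho,E,M)$ we write $|X|_k=\|\rho\|_{C^k[0,1]}+|E|+|M|$.

**Definition 1.** A solution of (1)–(3) on $[0,\infty)$ or on $\mathbb R$ is *regular* if $\rho,E,M$ are positive and $C^4$ up to the boundary, and $\int_0^1\rho\,dx=1$. A set $\mathcal O$ of states is *asymptotically stable* if for each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Every regular solution that starts within $\varepsilon'$ of $\mathcal O$ in the norm $|\cdot|_4$ stays within $\varepsilon$ of $\mathcal O$, and tends to $\mathcal O$, in the norm $|\cdot|_1$.

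Given a regular solution, let $n(t)=\int_0^tJ$ and let $t=T(\xi)$ be the inverse function. Regard $E,M,I$ as functions of $\xi$, and put
$$z(\xi)=-\log\rho(T(\xi),1),\qquad W=z+T,\qquad p=T'=\frac{e^z}{I-1}.$$
A neuron that is reset at time $T(\xi-1)$ has the whole population ahead of it, so it next fires at time $T(\xi)$. Since $e^{-t}\rho$ is constant along characteristics, (2) and (3) give

$$\mathcal D(\xi):=z(\xi)-z(\xi-1)+\int_{\xi-1}^{\xi}p\;-h(I(\xi-1))=0,\tag{5}$$

$$E'=\alpha p(M-E),\qquad M'=\alpha(1-pM).\tag{6}$$

We denote by $Y\in\mathbb R^3$ the deviation of $(z,E,M)$ from its value at $X_*$.

**Lemma 2.** *(i) For each $L$, the restriction $Y|_{[0,L]}\in C^4$ depends continuously on $\alpha$ and on the initial state of a regular solution, taken with the norm $|\cdot|_4$.*

*(ii) For $k\le4$, the state $X(T(\xi))$ depends continuously, in the norm $|\cdot|_k$, on $Y|_{[\xi,\xi+1]}\in C^k$.*

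*(iii) Every uniformly small $C^4$ solution $Y$ of (5), (6) on a half-line $(-\infty,L]$ comes from a regular solution defined on $\mathbb R$.*

*Proof.* For $0\le\xi\le1$ we have $W(\xi)=-\log\rho(0,x)$, where $\int_x^1\rho(0,\cdot)=\xi$. If $W$ is known on a unit interval, then $T,E,M$ are found there from the ordinary differential equations (6) and $T'=p=e^{W-T}/(I-1)$. They keep $E,M$ positive and their solutions cannot blow up. Equation (5), that is $W(\xi+1)=W(\xi)+h(I(\xi))$, then gives $W$ on the next interval. This proves (i).

Let $x(\xi,\eta)$ be the voltage at time $T(\xi)$ of the neuron that next fires at time $T(\eta)$. For $\xi\le\eta\le\xi+1$,

$$x(\xi,\eta)=1-e^{-T(\xi)}\int_\xi^\eta e^{W},\qquad \rho\big(T(\xi),x(\xi,\eta)\big)=e^{T(\xi)-W(\eta)}.\tag{7}$$

This proves (ii).

For (iii), continue $Y$ to the right as above and take (7) as a definition. Then $\partial_\xi x=p(I-x)$. By (5), the function $x_0(\xi)=x(\xi,\xi+1)$ satisfies $x_0'=-px_0$. It is bounded as $\xi\to-\infty$, so it vanishes. Hence (7) defines a positive probability density on $[0,1]$ that satisfies (1)–(3). Finally, $\frac d{dt}\int x\rho\le I-J$ and $\dot E+\dot M=\alpha(J-E)$ imply $(1-g)n(t)\le at+\mathrm{const}$ for $t\ge0$. Thus $T(\xi)\to\infty$ as $\xi\to\infty$. $\square$

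### 2.2. An equivalent system of second order

Let $(Sf)(\xi)=f(\xi-1)$ and $(\mathcal Af)(\xi)=\int_{\xi-1}^\xi f$. Consider the following analytic functions of $Y$:
$$y=h(I)-c,\qquad y_1=g\alpha h'(I)\,p\,(M-E),\qquad y_2=\alpha p(M-E)\,\partial_Ey_1+\alpha(1-pM)\,\partial_My_1,$$
$$F=y+2y_1+y_2-(p-c)y_1-\tfrac12y_1^2.$$
With $r=z'+p-c$, define

$$\mathcal F_\alpha[Y]=\Big(\mathcal A(1+\partial)^2r-\tfrac12(1-S)r^2-SF,\quad E'-\alpha p(M-E),\quad M'-\alpha(1-pM)\Big).\tag{8}$$

The first component contains $(1-S)(r'-r^2/2)$. Up to terms linear in $r$, this is the increment of the Schwarzian derivative of $\int e^W$.

**Lemma 3.** *A $C^2$ solution of (5), (6) satisfies $\mathcal F_\alpha[Y]=0$. The converse holds if $Y$ is defined, and uniformly small in $C^1$, on a half-line $(-\infty,L]$.*

*Proof.* Assume (6). Then $y'=y_1$ and, because $\partial_zy_1=y_1$,
$$y_1'=y_1z'+y_2=y_1r-(p-c)y_1+y_2.$$
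We have $\mathcal D=\mathcal Ar-Sy$, so $\mathcal D'=r-S(r+y_1)$. Multiplying by $\frac12(r+S(r+y_1))$, we get
$$S(y_1r)=\tfrac12(1-S)r^2-\tfrac12Sy_1^2-\tfrac12(r+Sr+Sy_1)\mathcal D'.$$
Substitution into $(1+\partial)^2\mathcal D=\mathcal A(1+\partial)^2r-S(y+2y_1+y_1')$ shows that the first component of (8) equals

$$\mathcal D''+\big(2-\tfrac12(r+Sr+Sy_1)\big)\mathcal D'+\mathcal D.\tag{9}$$

This gives the first assertion. If $Y$ is small in $C^1$, the linear equation obtained by setting (9) to zero is uniformly exponentially stable. Its only solution with $\mathcal D,\mathcal D'$ bounded at $-\infty$ is zero. $\square$

Fix $\alpha_0>0$ and let $\mathcal L$ be the linearization of $\mathcal F_{\alpha_0}$ at $Y=0$. Since $\mathcal A(1+\partial)^2r=(1-S)(r'+2r+z)+\mathcal A(p-c)$, we can write

$$\mathcal F_\alpha[Y]=\mathcal LY-\mathcal N[Y],\qquad \mathcal N[Y]=(1-S)N_0(Y,Y')\,\mathbf e_1+N[Y],\tag{10}$$

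where $\mathbf e_1=(1,0,0)$ and $N[Y]=\mathcal AN_1(Y)+SN_2(Y)+N_3(Y)$. The functions $N_i$ are analytic, also in $\alpha$. They vanish at zero, and their first derivatives are $O(|Y|+|Y'|+|\alpha-\alpha_0|)$.

From now on $\|\cdot\|_k$ is the norm of $H^k(3,L)$, where $L\ge4$. Constants $C$ do not depend on $L$ or on the small number $\kappa$. Suppose that $\alpha-\alpha_0$ and the functions $Y,Y',Z,Z',Z''$ are $O(\kappa)$ on $[0,L]$. The chain rule gives

$$\|N_0(Y,Y')-N_0(Z,Z')\|_1+\|N[Y]-N[Z]\|_2\le C\kappa\big(\|Y-Z\|_2+\|Y-Z\|_{C^2[0,4]}\big).\tag{11}$$

### 2.3. The linearized system: characteristic roots and an a priori estimate

Linearize (5), (6) on multiples of $e^{\mu\xi}$, with $\mu=c\lambda$, and put
$$\Gamma(\lambda)=\frac{\alpha^2}{(\lambda+\alpha)^2},\qquad \Lambda(\lambda)=\Big(1+\frac1\lambda\Big)\Big(1+\frac\lambda\alpha\Big)^2.$$
If $p$ has relative perturbation $e^{\mu\xi}$, then (6) shows that $E$ has relative perturbation $-\Gamma e^{\mu\xi}$. The perturbations of $z$ and $h(I)$ are therefore $(1-k_1\Gamma)e^{\mu\xi}$ and $2d\,\Gamma e^{\mu\xi}$. That of $\mathcal D$ is $\chi(\lambda)e^{\mu\xi}$, where

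$$\chi(\lambda)=\Gamma\big(\Lambda-k_1-e^{-c\lambda}(\Lambda-k_0)\big).\tag{12}$$

The equation $\chi=0$ is the characteristic equation of [1].

**Lemma 4.** *There are numbers $0<\alpha_1<\alpha_2<\dots\to\infty$ such that $\chi$ has zeros on the imaginary axis only when $\alpha=\alpha_l$ for some $l$. These zeros are one simple pair $\pm i\omega_l$, with $(2l-1)\pi<c\omega_l<2l\pi$, and they cross the axis with $\operatorname{Re}\lambda'(\alpha_l)>0$. For $\alpha<\alpha_1$ there are no zeros with $\operatorname{Re}\lambda\ge0$. Moreover, locally uniformly in $\alpha$,*

$$|\lambda|^{-2}+|1-e^{-c\lambda}|\le C|\chi(\lambda)|\qquad\text{for }\operatorname{Re}\lambda\ge0\text{ and large }|\lambda|.\tag{13}$$

*Proof.* We have $\chi=(1-e^{-c\lambda})(1+1/\lambda)+O(|\lambda|^{-2})$. So for (13) it suffices to show that $|\chi|\ge d|\Gamma|$ when $0\le\operatorname{Re}\lambda\le1$ and $|\lambda|$ is large. In this strip $\Lambda\to\infty$ and $\arg\Lambda\to\pi$, whence
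$$|\chi/\Gamma|\ge|\Lambda-k_1|-|\Lambda-k_0|\to2d.$$

Next, $\chi(0)=c-2d>0$, and $\chi=-2d\,\Gamma\neq0$ at the other points where $e^{c\lambda}=1$. At the remaining points of the closed right half-plane, the zeros of $\chi$ are those of
$$H=\Lambda-\sigma-d\coth(c\lambda/2).$$
Put $\beta_0=1-\sigma>0$. For $\lambda=i\omega$ with $\omega>0$, the real and imaginary parts of $H$ are
$$H_1=\beta_0+\frac2\alpha-\frac{\omega^2}{\alpha^2},\qquad H_2=\operatorname{Im}\Lambda+d\cot\frac{c\omega}2.$$
Thus $H_1=0$ exactly on the increasing curve $\omega=(\beta_0\alpha^2+2\alpha)^{1/2}$. On this curve, with $u=1/\alpha$,
$$\operatorname{Im}\Lambda=\frac{2\beta_0+(3+\beta_0)u+2u^2}{(\beta_0+2u)^{1/2}}>0,\qquad \frac{d\operatorname{Im}\Lambda}{du}=\frac{\beta_0+\beta_0^2+(3+5\beta_0)u+6u^2}{(\beta_0+2u)^{3/2}}>0.$$
Hence $dH_2/d\alpha<0$ along the curve. On each arc $2(l-1)\pi<c\omega<2l\pi$, the function $H_2$ decreases from $+\infty$ to $-\infty$, and the cotangent is negative at its zero. This defines $\alpha_l$ and $\omega_l$. Since $\partial_\omega H_1<0$, the zero $i\omega_l$ is simple, and
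$$\operatorname{Re}\lambda'(\alpha_l)=|\partial_\lambda H|^{-2}\,\partial_\omega H_1\,\frac{dH_2}{d\alpha}>0.$$

By (13), the number of zeros with $\operatorname{Re}\lambda\ge0$ is constant for $\alpha\in(0,\alpha_1)$. Suppose it is positive, and choose such zeros along a sequence $\alpha\to0$. They cannot accumulate at $0$, because $|\lambda\Lambda|\ge1$ while $\lambda(\sigma+d\coth(c\lambda/2))\to2d/c<1$ as $\lambda\to0$. Therefore $|\Lambda|\ge|\lambda|^2/\alpha^2\to\infty$. So the zeros approach poles of the hyperbolic cotangent, and $\operatorname{Re}\lambda\to0$. But then $\alpha^2\operatorname{Re}\Lambda=-|\lambda|^2+o(1)<0$, whereas $H=0$ requires $\operatorname{Re}\Lambda\ge\sigma$. $\square$

The *symbol* of a convolution operator is the factor by which it multiplies $e^{\mu\xi}$. In the symbol $\mathcal L(\mu)$, the block of the last two equations in the unknowns $E,M$ has determinant $c^2(\lambda+\alpha)^2(1-k_1\Gamma)$, and its inverse is $O(1/|\mu|)$. By (9), its Schur complement is $(1+\mu)^2\chi/(1-k_1\Gamma)$. Hence
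$$\det\mathcal L(\mu)=c^2(\lambda+\alpha)^2(1+\mu)^2\chi(\lambda),\qquad\alpha=\alpha_0.$$
The off-diagonal entries are $O(|\mu|)$ in the first row and $O(1)$ in the first column. So (13) yields

$$|\mathcal L(\mu)^{-1}|+|\mu|^2\,|1-e^{-\mu}|\,|\mathcal L(\mu)^{-1}\mathbf e_1|\le C\qquad\text{for }\operatorname{Re}\mu\ge0\text{ and large }|\mu|.\tag{14}$$

In view of (10), the composition $\mathcal L^{-1}\mathcal N$ loses no derivatives.

When $\alpha_0=\alpha_l$, put $\Omega_l=c\omega_l$. Choose vectors $\mathbf q,\mathbf v$ and a row $\mathbf w$ with
$$\mathcal L(i\Omega_l)\mathbf q=0,\qquad \mathbf w\mathcal L(i\Omega_l)=0,\qquad \mathbf w\mathcal L'(i\Omega_l)\mathbf q=\mathbf w\mathbf v=1.$$
For $l=1$, choose also a complex function $\varphi\in C_0^\infty(0,1)$ whose symbol satisfies $\hat\varphi(i\Omega_1)=1$ and $\hat\varphi(-i\Omega_1)=0$, and set $\mathcal Kf=\varphi*\mathbf wf$. The kernel of $\mathcal K\mathcal L$ is smooth and supported in $[0,2]$, and its symbol vanishes at $i\Omega_1$. So there is a convolution operator $\Pi$, with a smooth kernel supported in $[0,2]$, such that

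$$(\partial-i\Omega_1)\Pi=\mathcal K\mathcal L,\qquad \Pi\big(2\operatorname{Re}(Be^{i\Omega_1\xi}\mathbf q)\big)=Be^{i\Omega_1\xi}\quad(B\in\mathbb C).\tag{15}$$

For $\alpha_0<\alpha_1$ we set $\Pi=0$.

**Lemma 5.** *Let $\alpha_0\le\alpha_1$. Suppose that $V\in C^4[0,L]$ and $f_0\in C^2[0,L]$ are real and that $\mathcal LV=(1-S)f_0\,\mathbf e_1+f$ on $[3,L]$. Then*

$$\|V\|_2\le C\big(\|V\|_{C^4[0,4]}+\|f_0\|_{C^2[0,4]}+\|f_0\|_1+\|f\|_2+\|\Pi V\|_2\big).\tag{16}$$

*Proof.* If $\alpha_0<\alpha_1$, put $\mathcal H=\mathcal L^{-1}$. If $\alpha_0=\alpha_1$, the residue of $\mathcal L^{-1}$ at $i\Omega_1$ is $\mathbf q\mathbf w$, and we put
$$\mathcal H(\mu)=\mathcal L(\mu)^{-1}-\frac{\hat\varphi(\mu)\,\mathbf q\mathbf w}{\mu-i\Omega_1}-\frac{\overline{\hat\varphi(\bar\mu)}\,\bar{\mathbf q}\bar{\mathbf w}}{\mu+i\Omega_1}.$$
By Lemma 4 and (14), both $\mathcal H$ and $(1+\mu)(1-e^{-\mu})\mathcal H\mathbf e_1$ are bounded and holomorphic for $\operatorname{Re}\mu\ge0$. By the Paley–Wiener theorem they define causal operators bounded on each $H^k(\mathbb R)$. By causality, they are also bounded on $H^k(-\infty,L)$, uniformly in $L$.

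Let $\zeta$ be smooth, with $\zeta=0$ for $\xi\le0$ and $\zeta=1$ for $\xi\ge1$. Put $f_1=\mathcal L(\zeta V)-(1-S)(\zeta f_0)\mathbf e_1$. On $(-\infty,L)$ we have
$$\zeta V=2\operatorname{Re}\big(\mathbf q\,\Pi(\zeta V)\big)+\mathcal H(1-S)(\zeta f_0)\mathbf e_1+\mathcal Hf_1.$$
On $[3,L]$, the functions $f_1$ and $\Pi(\zeta V)$ coincide with $f$ and $\Pi V$. On $[0,3]$, their $C^2$ norms are bounded by the first two terms on the right of (16). The estimate follows. $\square$

## 3. Partially synchronized solutions of the population equation and their stability

We begin with the asynchronous state.

**Theorem 6.** *Let $a>1$ and $0<g<1$. If $\alpha<\alpha_1$, then $X_*$ is asymptotically stable. If $\alpha>\alpha_1$, there is a nonconstant regular solution on $\mathbb R$ with $|X(t)-X_*|_4\to0$ as $t\to-\infty$, so $X_*$ is unstable.*

*Proof.* Take $\alpha_0=\alpha$. Let $\alpha<\alpha_1$, and let $\varepsilon=\|Y\|_{C^4[0,4]}$ be small. As long as $|Y|+|Y'|\le\kappa$ on $[0,L]$, estimates (16) and (11), with $Z=0$, give $\|Y\|_2\le C(\varepsilon+\kappa\|Y\|_2)$. Fix $\kappa$ so small that $\|Y\|_2\le C\varepsilon$ follows. Since $H^2\subset C^1$, the assumed bound persists for all $L$ when $\varepsilon$ is small enough. Thus $|Y|+|Y'|\le C\varepsilon$ everywhere. Also $Y\in H^2(3,\infty)$, so $Y,Y'\to0$. Lemma 2 gives the first assertion.

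Let $\alpha>\alpha_1$. By Lemma 4, $\det\mathcal L$ has a zero $\mu_*$ with maximal real part, and this real part is positive. Let $\mathbf q_*$ be a null vector of $\mathcal L(\mu_*)$, and let $\theta=\frac32\operatorname{Re}\mu_*$. We seek
$$Y=B\operatorname{Re}(e^{\mu_*\xi}\mathbf q_*)+V,\qquad e^{-\theta\xi}V\in H^5(-\infty,0),$$
with $\mathbf q_*$ real if $\mu_*$ is real. The symbol $\mathcal L$ is invertible for $\operatorname{Re}\mu\ge\theta$, and $\mathcal N$ is at least quadratic. By (10) and (14), the map $V\mapsto\mathcal L^{-1}\mathcal N[Y]$ is therefore a contraction on a small ball of this weighted space when $B>0$ is small. Its fixed point gives a nonzero solution that tends to zero in $C^4$ at $-\infty$. Lemmas 3 and 2 complete the proof. $\square$

**Theorem 7.** *Let $a>1$, $0<g<1$ and $l\ge1$. There are $C^\infty$ functions $\alpha(s),\Omega(s)$ on an interval $[0,s_0)$, with $\alpha(0)=\alpha_l$ and $\Omega(0)=\Omega_l$, with the following property. For every $s\in(0,s_0)$, the system (1)–(3) with $\alpha=\alpha(s)$ has a nonconstant, periodic, real-analytic regular solution $X_s$, and $|X_s-X_*|_4=O(\sqrt s)$. Each neuron fires at the moments $T(\xi+j)$, $j\in\mathbb Z$, for some $\xi$, where*

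$$T(\xi)=\xi/\bar E+\vartheta\big(\Omega(s)\xi\big).\tag{17}$$

*Here $\bar E$ is the mean firing rate, and $\vartheta$ is analytic with minimal period $2\pi$.*

Thus the map that takes one spike of a neuron to the next, considered modulo the period of $J$, is analytically conjugate to the rotation by $\Omega(s)$ for **every** $s$. If $\Omega(s)/2\pi$ is irrational, each spike train is quasiperiodic and not periodic. If it is rational, all orbits of this map are periodic and none is attracting. In particular, there is no mode locking.

*Proof.* Take $\alpha_0=\alpha_l$. For small $B\in\mathbb C$ and $(\alpha,\Omega)$ near $(\alpha_l,\Omega_l)$, we seek a real $2\pi$-periodic function $u$ and a number $\mathfrak b\in\mathbb C$ such that

$$\mathcal F_\alpha[u(\Omega\,\cdot)]+2\operatorname{Re}(\mathfrak be^{i\Omega\xi}\mathbf v)=0,\qquad \hat u_1-B\mathbf q\perp\mathbf q.\tag{18}$$

For $0\le\theta\le1$, let $\mathcal W_\theta$ be the Banach algebra with norm $\sum_j(1+|j|)e^{\theta|j|}|\hat u_j|$.

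Freeze the term $\mathcal N$ in (18) and solve the linear problem one harmonic at a time. For $j\ne\pm1$, the matrix $\mathcal L(ij\Omega)$ is invertible. This follows from (14) for large $|j|$, and from Lemma 4 and continuity for the finitely many other $j$. For $j=1$, the map $(\mathbf u,\mathfrak b)\mapsto\mathcal L(i\Omega)\mathbf u+\mathfrak b\mathbf v$ is invertible on $\mathbf q^\perp\times\mathbb C$, because $\mathbf w\mathbf v=1$.

So (18) becomes an equation $u=\mathcal T(u)$ with $\mathcal T(0)=O(|B|)$. By (10) and (14), we have $\|D_u\mathcal T\|\le\frac12$ on a small ball of $\mathcal W_\theta$, uniformly in $\theta$ and in the parameters. There is thus a unique small solution, and $u=O(|B|)$ in $\mathcal W_1$.

Smooth dependence on the parameters follows from the usual argument on a scale of spaces, cf. [17]. The $\Omega$-derivatives of the Fourier multipliers grow polynomially in $j$, so they are bounded from $\mathcal W_\theta$ to $\mathcal W_{\theta'}$ whenever $\theta'<\theta$. A parameter derivative of the Picard iterates satisfies
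$$\partial^\nu u_{n+1}=D_u\mathcal T(u_n)\,\partial^\nu u_n+r_n,$$
where $r_n$ contains only derivatives of $u_n$ of lower order. By induction on the order, $r_n$ and then $\partial^\nu u_n$ are bounded in every $\mathcal W_\theta$ with $\theta<1$, uniformly in $n$. Hence $u$ and $\mathfrak b$ are $C^\infty$ in $(B,\alpha,\Omega)$.

By uniqueness, multiplying $B$ by $e^{i\phi}$ translates $u$ by $\phi$ and multiplies $\mathfrak b$ by $e^{i\phi}$. A smooth even function is a smooth function of the square of its argument [19]. Therefore $\mathfrak b=B\,b(|B|^2,\alpha,\Omega)$ with smooth $b$.

Let $\mathcal L_\alpha$ be the linearization of $\mathcal F_\alpha$. Then $b(0,\alpha,\Omega)=b_0(i\Omega,\alpha)$, where $b_0(\mu,\alpha)$ is determined by
$$\mathcal L_\alpha(\mu)(\mathbf q+\mathbf u)+b_0\mathbf v=0,\qquad\mathbf u\perp\mathbf q.$$
The function $b_0$ is holomorphic in $\mu$ and vanishes along the root $\mu=c\lambda(\alpha)$. At the critical point $\partial_\mu b_0=-\mathbf w\mathcal L'\mathbf q=-1$. Consequently $\partial_\Omega b=-i$ and $\partial_\alpha b=c\lambda'(\alpha_l)$ there.

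We can thus solve $\operatorname{Im}b=0$ for $\Omega=\Omega(s,\alpha)$, where $s=|B|^2$. Let $\beta(s,\alpha)$ be the resulting real value of $b$, and put $Y_B(\xi)=u(\Omega\xi)$. Then

$$\mathcal F_\alpha[Y_B]=-2\beta\operatorname{Re}(Be^{i\Omega\xi}\mathbf v),\qquad Y_B(\xi+\eta)=Y_{Be^{i\Omega\eta}}(\xi),\qquad \partial_\alpha\beta(0,\alpha_l)=c\operatorname{Re}\lambda'(\alpha_l)>0.\tag{19}$$

The equation $\beta=0$ defines $\alpha(s)$, and we set $\Omega(s)=\Omega(s,\alpha(s))$. By Lemmas 3 and 2, $Y_B$ then gives a regular solution, which is analytic by (7).

The perturbation of $p$ associated with $\mathbf q$ is nonzero, since by (6) it determines the perturbations of $E$, $M$ and $z$. So the first harmonic of $p$ is nonzero for small $s>0$. Integration of $T'=p$ gives (17). $\square$

From now on $l=1$. We put $\gamma=\alpha'(0)$, and call the bifurcation supercritical if $\gamma>0$ and subcritical if $\gamma<0$.

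**Theorem 8.** *Fix $a>1$. Then $\gamma>0$ for all sufficiently small $g$, and $\gamma<0$ for all $g$ sufficiently close to $1$. Moreover, $\Omega'(0)\ne0$ for all $(a,g)$ outside the zero set of a nontrivial analytic function. For these parameters, the spike trains are quasiperiodic and not periodic for all but countably many small $s$.*

*Proof.* **Step 1. The first three harmonics.** We return to the variable $t$. Let $\omega=\Omega\bar E$ be the frequency of $X_s$. Write the periodic solution of $\dot\Phi+\Phi=I$ as $\Phi=a+g\bar E(1+\psi)$. Then $\psi$ has zero mean, and
$$\tilde J:=J/\bar E=1+P(\partial)\psi,\qquad P(\lambda)=\lambda\Lambda(\lambda).$$
In this proof, $k_0,k_1$ are defined by (4) with $\bar E$ in place of $E_*$, and $\bar c=h(a+g\bar E)$.

Between two spikes of a neuron, $e^t(\Phi-x)$ is constant and $n$ increases by $1$. If we define $Q_k$ by $Q_k\big(t+\log(1+k\psi(t))\big)=n(t)/\bar E$, these two facts become
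$$Q_{k_1}(t+\bar c)-Q_{k_0}(t)=1/\bar E.$$
After a translation of time,
$$\psi=2\operatorname{Re}\big(Re^{i\omega t}+R^2\psi_2e^{2i\omega t}\big)+O(R^3),$$
where $R>0$ is the exact first Fourier coefficient of $\psi$. The ratio $R^2/s$ has a positive limit as $s\to0$. Lagrange's inversion formula gives
$$Q_k=\frac n{\bar E}-k\tilde J\psi+\frac{k^2}2(1+\partial)(\tilde J\psi^2)-\frac{k^3}6(1+\partial)(2+\partial)\psi^3+O(R^4).$$

Put $P_j=P(ij\omega)$, $m=\Lambda(i\omega)-k$, $m_2=\Lambda(2i\omega)-k$ and $[f]=f(k_1)-f(k_0)$. Also put
$$q_2=m_2\psi_2-kP_1+\tfrac12k^2(1+2i\omega),$$
$$q_3=\psi_2\big(k^2(1+i\omega)-k(P_2+\bar P_1)\big)+\tfrac12k^2(1+i\omega)\big(2P_1+\bar P_1-k(2+i\omega)\big).$$
Up to terms of higher order in $R$, the harmonics $0$, $2$ and $1$ give

$$\bar c+R^2\big[k^2-2k\operatorname{Re}P_1\big]=1/\bar E,\tag{20}$$

$$e^{2i\omega\bar c}q_2(k_1)=q_2(k_0),\tag{21}$$

$$e^{i\omega\bar c}(m+R^2q_3)(k_1)=(m+R^2q_3)(k_0).\tag{22}$$

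Let $\delta f$ denote the coefficient of $R^2$ in $f$. Equation (20) determines $\delta\bar E$, because the $\bar E$-derivative of $\bar c-1/\bar E$ is $c(c-2d)>0$. Equation (21) determines $\psi_2$, because $\chi(2i\omega_1)\ne0$. Equation (22) determines $\delta\alpha$ and $\delta\omega$, by the transversality in Lemma 4. Hence $\delta\alpha$ and $\delta\Omega$ are analytic in $(a,g)$. They are positive multiples of $\gamma$ and $\Omega'(0)$.

**Step 2. Weak coupling.** Introduce the unknown $\tau$ by $\omega\bar c=2\pi-\omega\tau(k_1-k_0)$. Divide (21) and (22) by $k_1-k_0$, after moving all terms to one side. The resulting system is analytic at $g=0$. There it reads $\bar E=1/h(a)$, $\omega=2\pi/h(a)$ and

$$(\tau P_2+1)\psi_2+P_1=0,\qquad \tau P_1+1+R^2\psi_2(P_2+\bar P_1)=0.\tag{23}$$

Such a two-mode system was derived for the averaged model in [15]. At $R=0$, the number $P_1$ must be real, so
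$$\omega^2=\alpha^2+2\alpha,\qquad P_1=-\frac{2(\alpha+1)^2}\alpha,\qquad \tau=-\frac1{P_1},\qquad \psi_2=\frac{P_1^2}{P_2-P_1}.$$
The terms of order $R^2$ in (23) give
$$\delta\log\tau-\frac{\omega(\omega+i\alpha)}{\alpha^2(\alpha+1)}\,\delta\alpha=P_1^2\,\frac{P_2+P_1}{P_2-P_1}=P_1^2\Big(1+\frac{4(\alpha+1)^2}{3(\alpha+2)(1+2\alpha+2i\omega)}\Big).$$
The coefficient of $\delta\alpha$ is not real, so the solution at $R=0$ is nondegenerate and continues to small $g>0$. Since $c\omega$ is close to $2\pi$, it continues to the point with $l=1$. Taking imaginary parts, we obtain
$$\lim_{g\to0}\delta\alpha=\frac{8\alpha(\alpha+1)^3P_1^2}{3(\alpha+2)(1+12\alpha+8\alpha^2)}>0.$$

By (20), up to higher order,
$$2\pi-\Omega=\omega(k_1-k_0)\big(\tau+R^2(2\operatorname{Re}P_1-k_0-k_1)\big).$$
Taking real parts above, we therefore find
$$\lim_{g\to0}\delta\log(2\pi-\Omega)=\delta\log\tau-2P_1^2=\frac{(14-19\alpha-32\alpha^2-8\alpha^3)P_1^2}{3(\alpha+2)(1+12\alpha+8\alpha^2)}.$$
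So the analytic function $\delta\Omega$ is not identically zero.

**Step 3. Strong coupling.** As $g\to1$ we have $c\to0$, and $h(a+g/c)=c$ gives $1-g\sim(a-\frac12)c$. Put $\eta=\omega/\alpha$ and $\nu=1/\omega$. At the critical point $\pi<c\omega<2\pi$, and the equation $H_1=0$ reads $\eta^2-2\eta\nu=1-\sigma$. By (4), it follows that
$$c\asymp d\asymp\nu\asymp1-\sigma\asymp\eta^2,\qquad c-2d\asymp\eta^4.$$
At $k=\sigma$, the number $m$ is purely imaginary, and
$$m=i(2\eta-\nu)+O(\eta^4),\qquad m_2=i(4\eta-\nu/2)-3\eta^2+O(\eta^4).$$

Put $\Psi=\psi_2/\omega$. Using $P_1=i\omega(m+k)$ and $P_2=2i\omega(m_2+k)$, we obtain the exact formulas
$$\tilde q_2:=q_2/\omega=m_2\Psi-ikm+\tfrac12k^2\nu,$$
$$\tilde q_3:=q_3/\omega^2=\Psi\big(k^2\nu-ik(2m_2-\bar m)\big)+\tfrac i2k^2(\nu+i)(2m-\bar m)-k^3\nu(\nu+i).$$
On $[k_0,k_1]$ we have $|m|\asymp\eta$. We use $[f]=2d\,f'(\sigma)+O(d^3\max|f'''|)$, where primes denote derivatives in $k$.

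At $R=0$, equations (21) and (22) imply $[\tilde q_2/m^2]=0$. Hence $m\tilde q_2'+2\tilde q_2=O(\eta^3)(1+|\Psi|)$ at $k=\sigma$. This says that $6i\eta(1+i\eta)\Psi=-2\eta(1+2i\eta)$ up to the same error, so
$$\Psi=\tfrac i3(1+i\eta)+O(\eta^2).$$
At $k=\sigma$ we then have $\operatorname{Re}\tilde q_3=-\frac{16}3\eta^2+O(\eta^3)$ and
$$\tilde q_3'=\Psi(i+10\eta)+\tfrac12-6i\eta+O(\eta^2)=\tfrac16-3i\eta+O(\eta^2).$$
Since $(\tilde q_3/m)'=(m\tilde q_3'+\tilde q_3)/m^2$, it follows that
$$\operatorname{Re}[\tilde q_3/m]=2d\big(-\tfrac16+O(\eta)\big),\qquad \operatorname{Im}[\tilde q_3/m]=O(\eta).$$

Write $\tilde\delta=\omega^{-2}\delta$. Equation (20) gives $\tilde\delta\log\bar E=O(\eta)$. Also $\tilde\delta\bar c=-2d\,\tilde\delta\log\bar E$ and $\tilde\delta k_j=k_j(1-k_j)\,\tilde\delta\log\bar E$. The terms of order $R^2$ in (22) give
$$i\,\tilde\delta(\omega\bar c)+[1/m]\,\tilde\delta\Lambda(i\omega)-[k(1-k)/m]\,\tilde\delta\log\bar E+[\tilde q_3/m]=0.$$
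Here $[1/m]=-2d(1+O(\eta))/(4\eta^2)$ is real. The number $[k(1-k)/m]$ is $O(\eta)$, and its real part is $O(d)$. Finally, $\Lambda(i\omega)=(1-i\nu)(1+i\eta)^2$.

The imaginary part of the last equation, and its real part divided by $2d$, now give
$$\tilde\delta\log\omega=O(\eta)\big(1+|\tilde\delta\log\eta|\big),\qquad \tfrac12\tilde\delta\log\eta-\tfrac16=O(\eta)\big(1+|\tilde\delta\log\eta|\big).$$
Thus $\tilde\delta\log\alpha=\tilde\delta\log\omega-\tilde\delta\log\eta\to-\frac13$, and $\gamma<0$. $\square$

We now come to the main result. If $\gamma>0$ and $\alpha$ is slightly larger than $\alpha_1$, let $s_\alpha$ be the small solution of $\alpha(s)=\alpha$, and let $\mathcal O_\alpha$ be the orbit of $X_{s_\alpha}$.

**Theorem 9.** *Let $a>1$ and $\gamma>0$; by Theorem 8, this holds for all sufficiently small $g$. There is $\varepsilon_0>0$ such that the following statements hold for all $\alpha$ sufficiently close to $\alpha_1$.*

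*(i) If $\alpha\le\alpha_1$, every regular solution with $|X(0)-X_*|_4<\varepsilon_0$ tends to $X_*$ in the norm $|\cdot|_1$.*

*(ii) If $\alpha>\alpha_1$, every such solution tends in this norm either to $X_*$ or to $\mathcal O_\alpha$.*

*(iii) If $\alpha>\alpha_1$, the orbit $\mathcal O_\alpha$ is asymptotically stable, and some regular solution on $\mathbb R$ connects $X_*$ to $\mathcal O_\alpha$.*

*Proof.* Take $\alpha_0=\alpha_1$, and shift $\xi$ so that $Y$ is defined for $\xi\ge-2$. Let $\kappa$ be small, and assume for the moment that
$$|\alpha-\alpha_1|\le\kappa,\qquad\|Y\|_{C^4[-2,4]}\le\kappa,\qquad|Y|+|Y'|\le\kappa\ \text{ on }[-2,L].$$
We compare $Y$ with the whole family $Y_B$ of (19), including the members with $\beta\ne0$.

**Step 1. The instantaneous amplitude.** By (15), the smooth map $\mathcal M(B)=(\Pi Y_B)(0)$ satisfies $\mathcal M(0)=0$ and $D\mathcal M=\mathrm{id}+O(\kappa)$ for $B=O(\kappa)$. For $\xi\ge0$, define $B(\xi)$ by $\mathcal M(B(\xi))=(\Pi Y)(\xi)$. Since $\Pi$ has a smooth kernel, $B$ and each of its derivatives are $O(\kappa)$.

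Below, $\beta$ and $\Omega$ are evaluated at $(|B(\xi)|^2,\alpha)$. Put
$$\Theta=B'-i\Omega B,\qquad Z^\xi(\eta)=Y_{B(\xi)}(\eta-\xi),\qquad Z(\xi)=Z^\xi(\xi),\qquad V=Y-Z,$$
$$\Delta(\xi)=\|Y-Z^\xi\|_{H^1(\xi-2,\xi)},\qquad G=|\beta B|+\kappa\Delta,\qquad\varepsilon=\|V\|_{C^4[0,4]}+\max_{[0,4]}G.$$
Thus $Z^\xi$ is the member of the family for which $\Pi Z^\xi=\Pi Y$ at the point $\xi$.

The second identity in (19) gives $\partial_\xi Z^\xi(\eta)=D_BY_{B(\xi)}(\eta-\xi)\,\Theta(\xi)$. Hence, for $0\le u\le2\le\xi$,

$$(Z^\xi-Z)(\xi-u)=\int_0^uD_BY_{B(\xi-v)}(v-u)\,\Theta(\xi-v)\,dv.\tag{24}$$

**Step 2. The equation for $B$.** At the point $\xi$, the derivatives of $\Pi Y$ and $\Pi Z^\xi$ are $D\mathcal M(B)B'$ and $D\mathcal M(B)(i\Omega B)$. By (15), (10) and (19),

$$D\mathcal M(B)\Theta=\mathcal K\big(\mathcal N[Y]-\mathcal N[Z^\xi]\big)(\xi)+\hat\varphi(i\Omega)\,\beta B+\hat\varphi(-i\Omega)\,(\mathbf w\bar{\mathbf v})\,\beta\bar B.\tag{25}$$

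The first term on the right is $O(\kappa\Delta)$, and $\Omega-\Omega_1=O(\kappa)$. This proves the first of the pointwise estimates

$$|\Theta-\beta B|\le C\kappa(|\beta B|+\Delta),\qquad|\Theta^{(j)}|+|(\beta B)^{(j)}|\le CG\quad(0\le j\le3).\tag{26}$$

The second follows by induction on $j$. When the first term on the right of (25) is differentiated, the derivative falls either on the kernel $\varphi$ or on the parameter $\xi$ of $Z^\xi$. In the first case the result is again $O(\kappa\Delta)$. In the second it is linear in $\Theta(\xi)$, with a coefficient that depends smoothly on $B$. For the other terms we use
$$(\beta B)'=i\Omega\,\beta B+\beta\Theta+2B\,\partial_s\beta\,\operatorname{Re}(\bar B\Theta).$$

**Step 3. The remainder.** We have $\mathcal LV=\mathcal N[Y]-\mathcal N[Z]-\mathcal F_\alpha[Z]$. At the point $\xi$,
$$\Pi V=\Pi(Z^\xi-Z),\qquad\mathcal F_\alpha[Z]=\big(\mathcal F_\alpha[Z]-\mathcal F_\alpha[Z^\xi]\big)-2\operatorname{Re}(\beta B\mathbf v).$$
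The operator $\mathcal F_\alpha$ is of second order. To estimate these two functions in $H^2$, we differentiate (24) at most twice in $u$ and twice in $\xi$. This produces at most three derivatives of $\Theta$. So (26) gives
$$\|\Pi V\|_2+\|\mathcal F_\alpha[Z]\|_2\le C(\varepsilon+\|G\|_0).$$

Lemma 5 and (11) now yield $\|V\|_2\le C(\varepsilon+\kappa\|V\|_2+\|G\|_0)$. By (24), also $\|\Delta\|_0\le C(\varepsilon+\|V\|_2+\|G\|_0)$. Since $G=|\beta B|+\kappa\Delta$ and $\kappa$ is small, we conclude that

$$\|V\|_2+\|\Delta\|_0+\|G\|_0\le C(\varepsilon+\|\beta B\|_0).\tag{27}$$

**Step 4. A Lyapunov inequality.** Let $U(s)=-\frac12\int_0^s\beta(v,\alpha)\,dv$. By (26),
$$\frac d{d\xi}U(|B|^2)=-\operatorname{Re}(\beta\bar B\,\Theta)\le-|\beta B|^2+C\kappa\big(|\beta B|^2+\Delta^2\big).$$
Integrate over $(3,L)$ and use (27). For sufficiently small $\kappa$, which we now fix, we obtain

$$U(|B(L)|^2)+C^{-1}\big(\|G\|_0^2+\|V\|_2^2\big)\le U(|B(3)|^2)+C\varepsilon^2.\tag{28}$$

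Since $\partial_s\beta=-\gamma\,\partial_\alpha\beta<0$ at $(0,\alpha_1)$, the function $U$ is strictly convex for small $s$, and
$$U(s)\ge C^{-1}s^2-C|\alpha-\alpha_1|.$$
By (26) and the Sobolev embedding, on $[3,L]$ we have
$$|Y|+|Y'|\le C\big(|B|+\|G\|_0+\|V\|_2\big).$$
By Lemma 2(i), both $\varepsilon$ and $B(3)$ tend to zero with $\varepsilon_0$. If $\varepsilon_0$ and $|\alpha-\alpha_1|$ are small enough, (28) therefore gives $|Y(L)|+|Y'(L)|\le\kappa/2$. By continuity, the assumption made at the start of the proof holds for all $L$, and so does (28).

**Step 5. Conclusions.** By (28) and (26), $\beta B$ and $\Theta$ belong to $H^1(3,\infty)$, and $V\in H^2(3,\infty)$. Hence $\beta B$, $\Theta$, $V$ and $V'$ tend to zero. By (24),
$$\|Y-Z^\xi\|_{C^1[\xi-2,\xi]}\to0.$$
The only small zeros of $\sqrt s\,\beta(s,\alpha)$ are $0$ and, when $\alpha>\alpha_1$, the point $s_\alpha$. So $|B|^2$ tends to one of them. Lemma 2(ii) now gives (i) and (ii).

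Let $\alpha>\alpha_1$ be so close to $\alpha_1$ that $\mathcal O_\alpha$ lies in the $\varepsilon_0$-neighbourhood of $X_*$. For a solution on $\mathcal O_\alpha$ we have $|B|^2=s_\alpha$ and $\varepsilon=0$. By Lemma 2(i) and the compactness of $\mathcal O_\alpha$, the right-hand side of (28) tends to $U(s_\alpha)$ as the initial state approaches $\mathcal O_\alpha$.

This value is the strict minimum of $U$. Consequently $|B(L)|^2-s_\alpha$, $\|G\|_0$ and $\|V\|_2$ tend to zero uniformly in $L$. By (24), (26) and Lemma 2(ii), the solution stays close to $\mathcal O_\alpha$. It cannot tend to $X_*$, so it tends to $\mathcal O_\alpha$.

Finally, take the nonconstant solution given by Theorem 6, and apply (28) with a starting point that tends to $-\infty$. We obtain
$$U(|B(L)|^2)+C^{-1}\int_{-\infty}^L\big(G^2+|V|^2\big)\le0.$$
Suppose that $B\to0$ at $+\infty$. Then $\beta B\equiv0$ and $V\equiv0$. By continuity $B\equiv0$, so $Y\equiv0$, which is a contradiction. Hence this solution tends to $\mathcal O_\alpha$. $\square$

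**Example 10.** Let $a=1.3$. As $g\to0$, Step 2 of the proof of Theorem 8 gives
$$\alpha_1\to-1+\sqrt{1+4\pi^2/h(a)^2}\approx3.40,$$
the weak-coupling threshold found in [1]. Theorem 9 applies for all small $g$.

For any given $g$, its hypothesis can be tested by solving the explicit equations (20)–(22). For $g=0.4$, rounded arithmetic gives
$$c\approx0.819,\qquad\alpha_1\approx8.34,\qquad\Omega_1/2\pi\approx0.969,\qquad\psi_2\approx-1.94+2.70i,\qquad\delta\alpha\approx200.$$
These values indicate that the bifurcation is still supercritical at this coupling. They are an illustration only and are not used in the proofs. By Theorem 8, the direction of the bifurcation must change before $g$ reaches $1$.

## References

[1] L.F. Abbott, C. van Vreeswijk, Asynchronous states in networks of pulse-coupled oscillators, Phys. Rev. E 48 (1993) 1483–1490.

[2] J.A. Carrillo, X. Dou, P. Roux, Z. Zhou, Classical solutions of a mean field system for pulse-coupled oscillators: long time asymptotics versus blowup, arXiv:2404.13703.

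[3] P. Clusella, A. Politi, M. Rosenblum, A minimal model of self-consistent partial synchrony, New J. Phys. 18 (2016) 093037.

[4] Q. Cormier, E. Tanré, R. Veltz, Hopf bifurcation in a mean-field model of spiking neurons, Electron. J. Probab. 26 (2021).

[5] J.K. Hale, S.M. Verduyn Lunel, Introduction to Functional Differential Equations, Springer, 1993.

[6] M.R. Herman, Simple proofs of local conjugacy theorems for diffeomorphisms of the circle with almost every rotation number, Bol. Soc. Brasil. Mat. 16 (1985) 45–83.

[7] S. Junca, B. Lombard, Stability of a critical nonlinear neutral delay differential equation, J. Differential Equations 256 (2014) 2368–2391.

[8] I. Kmit, L. Recke, Hopf bifurcation for semilinear dissipative hyperbolic systems, J. Differential Equations 257 (2014) 264–309.

[9] Y. Kuramoto, Collective synchronization of pulse-coupled oscillators and excitable units, Physica D 50 (1991) 15–30.

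[10] A. Mauroy, R. Sepulchre, Global analysis of a continuum model for monotone pulse-coupled oscillators, IEEE Trans. Automat. Control 58 (2013) 1154–1166.

[11] R.E. Mirollo, S.H. Strogatz, Synchronization of pulse-coupled biological oscillators, SIAM J. Appl. Math. 50 (1990) 1645–1662.

[12] P.K. Mohanty, A. Politi, A new approach to partial synchronization in globally coupled rotators, J. Phys. A 39 (2006) L415–L421.

[13] S. Olmi, A. Politi, A. Torcini, Stability of the splay state in networks of pulse-coupled neurons, J. Math. Neurosci. 2 (2012) 12.

[14] C.S. Peskin, Mathematical Aspects of Heart Physiology, Courant Institute, New York, 1975.

[15] A. Politi, M. Rosenblum, Equivalence of phase-oscillator and integrate-and-fire models, Phys. Rev. E 91 (2015) 042916.

[16] M. Rosenblum, A. Pikovsky, Self-organized quasiperiodicity in oscillator ensembles with global nonlinear coupling, Phys. Rev. Lett. 98 (2007) 064101.

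[17] A. Vanderbauwhede, S.A. van Gils, Center manifolds and contractions on a scale of Banach spaces, J. Funct. Anal. 72 (1987) 209–224.

[18] C. van Vreeswijk, Partial synchronization in populations of pulse-coupled oscillators, Phys. Rev. E 54 (1996) 5522–5537.

[19] H. Whitney, Differentiable even functions, Duke Math. J. 10 (1943) 159–160.
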